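# A short proof of the Gomez–Majid theorem on braided Lie algebras and bicovariant calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomez and Majid proved that every bicovariant differential calculus on a coquasitriangular Hopf algebra gives a braided Lie coalgebra. In finite dimensions, they deduced that Woronowicz's enveloping algebra is a braided bialgebra, quadratic when the calculus is inner by a biinvariant form. We prove their theorem in full from one elementary principle: if $e$ generates the module $V$, then a module map on $V\otimes M$ is determined by its values on $e\otimes M$. The proof uses no transmutation theory and no braid diagrams. Beyond its defining axioms, the coquasitriangular form is never manipulated.

## 1. Previous work and what is new

The theorem, stated in §2, is Theorem 4.8 of [GM] in the arXiv numbering. The proof there has two substantial inputs, both due to Majid:

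- the transmutation theorem, which turns a coquasitriangular Hopf algebra $A$ into a braided Hopf algebra $\underline A$ [M1, M3];
- the diagrammatic theory of the adjoint action of a braided Hopf algebra [M2].

It then shows that the left ideal $I$ of a calculus is a two-sided ideal of $\underline A$.

Later, Majid [M4] gave a cleaner construction in the opposite direction: every subcoalgebra of $A$ is a braided Lie algebra and defines a calculus. This still uses transmutation. It also does not reach all calculi, since for cotriangular $A$ it gives only the zero calculus. Liu and Zhu [LZ, Proposition 3.1] prove the dual of the two-sided ideal step by a short $R$-matrix computation, taking transmutation as given. See [BM, MM] for later accounts and applications. Every proof of the full theorem that I know goes through transmutation.

**What is new is the proof.** We construct the product directly on $A/I$, as the unique module map with a given left unit. The table shows what this replaces.

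| To be proved | In [GM] | Here |
|---|---|---|
| The product is associative and colinear | Transmutation theorem, cited | The principle above (Lemma 1) |
| It is defined on $A/I$ | Commutativity for an auxiliary third braiding (4.6, 4.7) | One application of Lemma 1 |
| Axiom (C2) | Computation with the coquasitriangular form (4.7) | The same application |
| Axioms (C1), (C3) | Braided antipode and braided adjoint coaction, citing [M2] (3.12, 4.7) | Naturality of one map |
| The canonical braiding respects the (co)product | Diagram computation (3.3) | One line |

Some ideas are borrowed. Lemma 1 is the classical tensor identity for Hopf algebras. Its use is in the spirit of Majid's reconstruction of $\underline A$ [M1] and of the Hopf monad description of coends [BV, BLV], although no result of those papers is used. For $V=A$, formulas equivalent to (3) and (4) below occur in [GM]. The final passage from $B(L)$ to $U(\mathfrak g)$ follows [GM] and is proved again here.

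We assume only Woronowicz's description of a calculus, which is needed to state the theorem, and the textbook facts recalled in §2.1.

## 2. Definitions and statement

### 2.1 Conventions

Let $A$ be a Hopf algebra over a field $k$. We write $\Delta a=a_1\otimes a_2$, and $x\mapsto x_{-1}\otimes x_0$ for left coactions. A *coquasitriangular form* is a convolution invertible map $r:A\otimes A\to k$ with $r(1,a)=r(a,1)=\varepsilon(a)$ and
$$
r(a,bc)=r(a_1,c)\,r(a_2,b),\qquad r(ab,c)=r(a,c_1)\,r(b,c_2),
$$
$$
r(a_1,b_1)\,a_2b_2=b_1a_1\,r(a_2,b_2).
$$
It gives braidings on the categories ${}^A\mathcal M$ and $\mathcal M^A$ of left and right comodules, respectively
$$
\Psi(x\otimes y)=r(y_{-1},x_{-1})\,y_0\otimes x_0,\qquad
\Psi(x\otimes y)=y_{[0]}\otimes x_{[0]}\,r(x_{[1]},y_{[1]}).
$$
If $(V,\mu)$ is an algebra in one of these categories, so is $V\underline\otimes V$, with product $(\mu\otimes\mu)(\mathrm{id}\otimes\Psi\otimes\mathrm{id})$. The dual statement holds for coalgebras. A bialgebra in the category has a coproduct that is multiplicative for this product.

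A *Yetter–Drinfeld (YD) module* is a left module and left comodule such that
$$
(a\triangleright v)_{-1}\otimes(a\triangleright v)_0=a_1v_{-1}S(a_3)\otimes a_2\triangleright v_0. \tag{1}
$$
Tensor products carry the diagonal action and coaction. An example is $A$ itself, with left multiplication and the coaction $\mathrm{ad}(a)=a_1S(a_3)\otimes a_2$. We use two standard facts.

**(F1)** For YD modules $M,N$, the map $c_{M,N}(x\otimes y)=x_{-1}\triangleright y\otimes x_0$ is $A$-linear and colinear. This is immediate from (1).

**(F2)** Every left comodule $X$ becomes a YD module $X^r$ under the action $a\blacktriangleright x=r(x_{-1},a)\,x_0$, and $(X\otimes Y)^r=X^r\otimes Y^r$. Every colinear map $X\to Y$ is $A$-linear as a map $X^r\to Y^r$. Moreover $c_{M,X^r}=\Psi_{M,X}$.

Indeed, the three displayed axioms of $r$ say, in order, that $\blacktriangleright$ is an action, that it is diagonal on tensor products, and that it satisfies (1). The last two assertions of (F2) are read off from the formula for $\blacktriangleright$.

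### 2.2 Braided Lie algebras and coalgebras

These definitions are from [M2, GM]. A *braided Lie algebra* is a coalgebra $(L,\underline\Delta,\underline\varepsilon)$ in $\mathcal M^A$ with a colinear bracket $\beta=[\ ,\ ]:L\otimes L\to L$ satisfying the following axioms. Here $\Upsilon=(\beta\otimes\mathrm{id})(\mathrm{id}\otimes\Psi)(\underline\Delta\otimes\mathrm{id})$ is its *canonical braiding*.

- **(L1)** $\beta(\mathrm{id}\otimes\beta)=\beta(\beta\otimes\beta)(\mathrm{id}\otimes\Psi\otimes\mathrm{id})(\underline\Delta\otimes\mathrm{id}\otimes\mathrm{id})$.
- **(L2)** $(\mathrm{id}\otimes\beta)(\underline\Delta\otimes\mathrm{id})=\Psi\Upsilon$.
- **(L3)** $\beta:L\underline\otimes L\to L$ is a coalgebra map.

A *unit* is a coinvariant grouplike element $\gamma$ with $[\gamma,x]=x$ and $[x,\gamma]=\underline\varepsilon(x)\gamma$. The *enveloping algebra* is
$$B(L)=T(L)/\langle\mathrm{im}(\mathrm{id}-\Upsilon)\rangle .$$

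A *braided Lie coalgebra* is an algebra $(V,\mu,e)$ in ${}^A\mathcal M$ with a colinear map $\delta:V\to V\otimes V$ satisfying the transposed axioms. Put $\Upsilon_V=(\mu\otimes\mathrm{id})(\mathrm{id}\otimes\Psi)(\delta\otimes\mathrm{id})$.

- **(C1)** $(\mathrm{id}\otimes\delta)\delta=(\mu\otimes\mathrm{id}\otimes\mathrm{id})(\mathrm{id}\otimes\Psi\otimes\mathrm{id})(\delta\otimes\delta)\delta$.
- **(C2)** $(\mu\otimes\mathrm{id})(\mathrm{id}\otimes\delta)=\Upsilon_V\Psi$.
- **(C3)** $\delta:V\to V\underline\otimes V$ is an algebra map.

A *counit* is a colinear algebra map $\varepsilon:V\to k$ with $(\varepsilon\otimes\mathrm{id})\delta(v)=v$ and $(\mathrm{id}\otimes\varepsilon)\delta(v)=\varepsilon(v)e$.

### 2.3 Calculi

We recall Woronowicz's description [W], in the conventions of [GM]. Let $(\Gamma,\mathrm d)$ be a bicovariant first order differential calculus on $A$. Its right invariant forms $\Gamma_R$ are a YD module, with $a\triangleright\eta=a_1\eta S(a_2)$.

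Put $\omega(a)=(\mathrm da_1)S(a_2)$. Then $I=\ker\omega\cap\ker\varepsilon$ is an ad-stable left ideal, that is, a YD submodule of $A$. The map $a\mapsto\omega(a)+\varepsilon(a)\Theta$ identifies the YD module $A/I$ with the *extended cotangent space* $\widetilde\Gamma_R=\Gamma_R\oplus k\Theta$. Thus $\Theta$ is the class of $1$, it is coinvariant, and
$$
a\triangleright\Theta=\omega(a)+\varepsilon(a)\Theta. \tag{2}
$$

Suppose $\dim\Gamma_R<\infty$. The *extended tangent space* $L=(A/I)^*$ lies in the Hopf dual $A^\circ$ and contains its unit $\gamma=\varepsilon$. We have $L=k\gamma\oplus\mathfrak g$, where $\mathfrak g=\{x\in L:x(1)=0\}$. Woronowicz's bracket and braiding on $\mathfrak g$, computed in $A^\circ$, are
$$
[x,y]=x_1yS(x_2),\qquad \sigma(x\otimes y)=[x_1,y]\otimes x_2-[x,y]\otimes\gamma .
$$
The associated enveloping algebra is
$$
U(\mathfrak g)=T(\mathfrak g)\big/\big\langle x\otimes y-\sigma(x\otimes y)-[x,y]\ :\ x,y\in\mathfrak g\big\rangle .
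$$

Finally, $\underline A$ denotes $A$ with the coaction $\mathrm{ad}$ and the operation $a\,\underline{\cdot}\,b=a_1\,(S(a_2)\blacktriangleright b)$. We assume nothing about this operation, not even associativity.

> **Theorem** (Gomez–Majid). Let $(A,r)$ be a coquasitriangular Hopf algebra and $(\Gamma,\mathrm d)$ a bicovariant first order differential calculus on $A$.
>
> **(i)** The maps $\underline{\cdot}$, $\mathrm{ad}$ and $\varepsilon$ induce on $\widetilde\Gamma_R\cong\underline A/I$ the structure of a counital braided Lie coalgebra in ${}^A\mathcal M$.
>
> **(ii)** If $\dim\Gamma_R<\infty$, then $L$ is a unital braided Lie algebra in $\mathcal M^A$, with bracket $x_1yS(x_2)$ and coproduct dual to $\underline\cdot$. Moreover, $U(\mathfrak g)\cong B(L)/\langle\gamma-1\rangle$ is a bialgebra in $\mathcal M^A$.
>
> **(iii)** If in addition $\mathrm da=a\theta-\theta a$ for a biinvariant $\theta\in\Gamma$, then $\mathcal L=(\Theta-\theta)^\perp$ is a braided Lie subalgebra of $L$, and $U(\mathfrak g)\cong B(\mathcal L)$ as bialgebras.

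## 3. Cyclic Yetter–Drinfeld modules

A *cyclic pair* $(V,e)$ is a YD module $V$, of any dimension, with a coinvariant vector $e$ such that $V=A\triangleright e$. Examples are $(A,1)$, $(k,1)$ and $(\widetilde\Gamma_R,\Theta)$. Fix a cyclic pair and put $\pi(a)=a\triangleright e$. By (1), $\pi:A\to V$ is a surjective map of YD modules.

**Lemma 1.** *Let $M,N$ be YD modules. An $A$-linear map $f:V\otimes M\to N$ is determined by its restriction to $e\otimes M$. It is colinear if that restriction is colinear.*

*Proof.* We have $\pi(a)\otimes w=a_1\triangleright\big(e\otimes S(a_2)\triangleright w\big)$, so the subcomodule $e\otimes M$ generates $V\otimes M$ as a module. By (1), if $f$ commutes with the coaction on an element $u$, it also does so on $a\triangleright u$. ∎

For each left comodule $X$, put
$$
c_X=c_{X^r,V}:X\otimes V\to V\otimes X,\qquad \delta_X(x)=c_X(x\otimes e)=\pi(x_{-1})\otimes x_0 .
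$$
The map $\delta_X:X\to V\otimes X$ is colinear by (F1). It is also natural in $X$: for colinear $f:X\to Y$ we have $(\mathrm{id}\otimes f)\delta_X=\delta_Yf$.

In what follows, $V$ and $V^r$ are the same comodule with the two different actions $\triangleright$ and $\blacktriangleright$.

**Proposition 2.** *There is a unique $A$-linear map $\mu:V\otimes V^r\to V$ with $\mu(e\otimes w)=w$. It makes $V$ an algebra in ${}^A\mathcal M$ with unit $e$. For every left comodule $X$,*
$$
(\mu\otimes\mathrm{id})(\mathrm{id}\otimes\delta_X)=c_X\Psi_{V,X}, \tag{3}
$$
$$
(\mu\otimes\mathrm{id})(\mathrm{id}\otimes\Psi_{X,V})(\delta_X\otimes\mathrm{id})=c_X. \tag{4}
$$

*Proof.* Uniqueness is Lemma 1.

*Existence and (3).* Define
$$m:A\otimes V^r\to V,\qquad m(a\otimes w)=a_1\triangleright(S(a_2)\blacktriangleright w).$$
Then $m(1\otimes w)=w$. The antipode axiom gives $m(b_1a\otimes b_2\blacktriangleright w)=b\triangleright m(a\otimes w)$, so $m$ is $A$-linear. Consider the two composites
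$$
A\otimes X^r\xrightarrow{\ \mathrm{id}\otimes\delta_X\ }A\otimes V^r\otimes X^r\xrightarrow{\ m\otimes\mathrm{id}\ }V\otimes X^r,
$$
$$
A\otimes X^r\xrightarrow{\ \pi\otimes\mathrm{id}\ }V\otimes X^r\xrightarrow{\ \Psi_{V,X}=c_{V,X^r}\ }X^r\otimes V\xrightarrow{\ c_X\ }V\otimes X^r .
$$
Every arrow is $A$-linear, by (F1) and (F2). Both composites send $1\otimes x$ to $\delta_X(x)$. By Lemma 1 for the pair $(A,1)$, they are equal.

Take $X=A$ with the coaction $\Delta$, and suppose $\pi(a)=0$. The second composite kills $a\otimes b$, so $m(a\otimes\pi(b_1))\otimes b_2=0$. Applying $\mathrm{id}\otimes\varepsilon$ gives $m(a\otimes\pi(b))=0$ for all $b$. Since $\pi$ is onto, $m=\mu(\pi\otimes\mathrm{id})$ for an $A$-linear map $\mu$, and $\mu(e\otimes w)=w$. The equality of the two composites is now (3).

*Algebra axioms.* By Lemma 1, $\mu$ is colinear. By (F2), it is therefore also $A$-linear as a map $V^r\otimes V^r\to V^r$. So $\mu(\mu\otimes\mathrm{id})$ and $\mu(\mathrm{id}\otimes\mu)$ are both $A$-linear maps $V\otimes V^r\otimes V^r\to V$. They agree on $e\otimes V^r\otimes V^r$, so they are equal. The case $X=k$ of (3) says that $e$ is also a right unit.

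*Identity (4).* Since $\mu$ is $A$-linear,
$$a\triangleright w=a\triangleright\mu(e\otimes w)=\mu\big(\pi(a_1)\otimes a_2\blacktriangleright w\big).$$
Hence $c_X(x\otimes w)=\mu\big(\pi(x_{-2})\otimes x_{-1}\blacktriangleright w\big)\otimes x_0$, which is (4). ∎

**Proposition 3.** *With $\delta=\delta_V$, the algebra $V$ is a braided Lie coalgebra. The map $\Upsilon_V$ equals $c_V$ and is an algebra endomorphism of $V\underline\otimes V$. Every YD map $f:V\to V'$ of cyclic pairs with $f(e)=e'$ preserves $\mu$ and $\delta$.*

*Proof.* For $X=V$, identity (4) says that $\Upsilon_V=c_V$. Then (3) is exactly (C2).

Since $\pi(ab)=a\triangleright\pi(b)$, we have $\delta_{V\otimes V}=(c_V\otimes\mathrm{id})(\mathrm{id}\otimes\delta)$. By (4),
$$
\delta_{V\otimes V}=(\mu\otimes\mathrm{id}\otimes\mathrm{id})(\mathrm{id}\otimes\Psi\otimes\mathrm{id})(\delta\otimes\delta).
$$
Naturality for the colinear maps $\delta$ and $\mu$ gives
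$$
(\mathrm{id}\otimes\delta)\delta=\delta_{V\otimes V}\,\delta,\qquad \delta\mu=(\mathrm{id}\otimes\mu)\,\delta_{V\otimes V}.
$$
Together with $\delta(e)=e\otimes e$, these are (C1) and (C3).

Now both $\delta$ and $j(v)=v\otimes e$ are algebra maps $V\to V\underline\otimes V$. Write $\Psi(v\otimes y)=y'\otimes v'$, with summation understood. In $V\underline\otimes V$, identities (4) and (3) read
$$c_V(x\otimes v)=\delta(x)j(v),\qquad j(v)\delta(y)=\delta(y')j(v').$$
Therefore
$$
c_V(x\otimes v)\,c_V(y\otimes w)=\delta(x)j(v)\delta(y)j(w)=\delta(xy')\,j(v'w)=c_V\big((x\otimes v)(y\otimes w)\big).
$$
Also $c_V(e\otimes e)=e\otimes e$.

Finally, $f\mu$ and $\mu'(f\otimes f)$ are $A$-linear on $V\otimes V^r$ and agree on $e\otimes V^r$, so they are equal. The identity $(f\otimes f)\delta=\delta'f$ follows from $f\pi=\pi'$ and the colinearity of $f$. ∎

## 4. Proof of the theorem

### Part (i)

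Apply Proposition 3 to $(V,e)=(\widetilde\Gamma_R,\Theta)$. The map $\pi:A\to A/I$ is $A$-linear and colinear, so it commutes with both actions. Thus
$$
\mu(\pi a\otimes\pi b)=m(a\otimes\pi b)=\pi(a\,\underline\cdot\,b),\qquad \delta\pi=(\pi\otimes\pi)\,\mathrm{ad}.
$$
So our structure is the one induced from $\underline A$.

As $I\subset\ker\varepsilon$, the counit of $A$ induces a map of cyclic pairs $\varepsilon:V\to k$. It is an algebra map by Proposition 3. The two counit identities follow from $\delta(v)=\pi(v_{-1})\otimes v_0$ and the colinearity of $\varepsilon$.

### Part (ii)

*The braided Lie algebra.* The right coaction on $L=V^*$ is defined by
$$\langle v,x_{[0]}\rangle\, x_{[1]}=v_{-1}\langle v_0,x\rangle .$$
Pair tensor powers of $V$ and $L$ factor by factor. Transposition then takes colinear maps to colinear maps, and takes the first formula for $\Psi$ in §2.1 to the second.

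Put $\underline\Delta=\mu^*$, $\underline\varepsilon(x)=x(1)$ and $\beta=\delta^*$. Transposing (i) shows that $L$ is a braided Lie algebra with unit $\gamma$. By Proposition 3, $\Upsilon=c_V^*$ is a coalgebra endomorphism of $L\underline\otimes L$. Explicitly,
$$
\langle\delta(\pi a),x\otimes y\rangle=x\big(a_1S(a_3)\big)\,y(a_2),
$$
$$
\langle c_V(\pi a\otimes\pi b),x\otimes y\rangle=x\big(a_1S(a_3)b\big)\,y(a_2).
$$
So, in terms of the Hopf algebra $A^\circ$,
$$
\beta(x\otimes y)=x_1yS(x_2),\qquad \Upsilon(x\otimes y)=[x_1,y]\otimes x_2. \tag{5}
$$

*The bialgebra.* Extend $\underline\Delta$ and $\underline\varepsilon$ multiplicatively to $T(L)$. This makes $T(L)$ a bialgebra in $\mathcal M^A$, whose degree two part is the coalgebra $L\underline\otimes L$. On that part, since $\Upsilon$ is a coalgebra map,
$$
\underline\Delta(\mathrm{id}-\Upsilon)=\big((\mathrm{id}-\Upsilon)\otimes\mathrm{id}+\Upsilon\otimes(\mathrm{id}-\Upsilon)\big)\underline\Delta,\qquad \underline\varepsilon(\mathrm{id}-\Upsilon)=0 .
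$$
So $\mathrm{im}(\mathrm{id}-\Upsilon)$ is a coideal and a subcomodule. So is $k(\gamma-1)$, because $\gamma$ is coinvariant and grouplike. Such subspaces generate biideals. Hence $B(L)$ and $B(L)/\langle\gamma-1\rangle$ are bialgebras in $\mathcal M^A$.

*The isomorphism.* By (5), for $z\in L$ and $x,y\in\mathfrak g$,
$$
\Upsilon(\gamma\otimes z)=z\otimes\gamma,\qquad \Upsilon(z\otimes\gamma)=\gamma\otimes z, \tag{6}
$$
$$
\Upsilon(x\otimes y)=\sigma(x\otimes y)+[x,y]\otimes\gamma .
$$
The relations of $B(L)$ therefore say that $\gamma$ is central and that $x\otimes y-\sigma(x\otimes y)=[x,y]\otimes\gamma$. Setting $\gamma=1$ gives the presentation of $U(\mathfrak g)$.

### Part (iii)

Here $\omega(a)=a\triangleright\theta-\varepsilon(a)\theta$. By (2), the coinvariant vector $\xi=\Theta-\theta$ satisfies $a\triangleright\xi=\varepsilon(a)\xi$. Thus $k\xi$ is a YD submodule, and $V\to V/k\xi$ is a map of cyclic pairs. By Proposition 3 and transposition, $\mathcal L=(V/k\xi)^*=\xi^\perp$ is a braided Lie subalgebra of $L$. As in (ii), $B(\mathcal L)$ is a bialgebra.

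The inclusion $\mathcal L\subset L$ induces a bialgebra map
$$
B(\mathcal L)\longrightarrow B(L)/\langle\gamma-1\rangle\cong U(\mathfrak g).
$$
Since $\gamma$ vanishes on $\Gamma_R$, we have $\gamma(\xi)=1$, and so $L=k\gamma\oplus\mathcal L$. By (6), the relations of $B(L)$ are those of $B(\mathcal L)$ together with the centrality of $\gamma$. Hence $B(L)$ is the polynomial algebra $B(\mathcal L)[\gamma]$, and the displayed map is an isomorphism. ∎
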